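\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\pe}{{}^{\partial}\varepsilon}

\begin{document}
\title{Partial-dual genus polynomials and two-colourings of bouquets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Yan and Jin proved that the partial-dual genus polynomial of a bouquet is determined by its signed intersection graph. Earlier proofs go through mutations of chord diagrams, delta-matroids, or the circuit-nullity formula. In this paper we prove the theorem from the definitions, by counting the two-colourings of the boundary components of a bouquet in two ways. The count uses no induction, no transformation of the bouquet and no homology. We then give a short proof of their characterization of the bouquets whose polynomial has only one term, treating the orientable and non-orientable cases together.
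\end{abstract}

\begin{keyword}
Ribbon graph, partial-dual genus polynomial, bouquet, signed intersection graph, two-colouring.
\MSC 05C10\sep 05C31\sep 05C50\sep 57M15
\end{keyword}

\maketitle

\section{Introduction}

Partial duality, due to Chmutov \cite{Ch}, assigns a ribbon graph $G^{A}$ to each set $A$ of edges of a ribbon graph $G$. Unlike geometric duality, it may change the Euler genus $\varepsilon$. Gross, Mansour and Tucker recorded these changes in a polynomial.

\begin{definition}\cite{GMT}
The \emph{partial-dual Euler genus polynomial} of $G$ is
$$\pe_{G}(z)=\sum_{A\subseteq E(G)}z^{\varepsilon(G^{A})}.$$
\end{definition}

For orientable $G$, halving the exponents gives the orientable version of the polynomial, so it needs no separate treatment. A ribbon graph with a single vertex is called a \emph{bouquet}.

In \cite{YJ}, Yan and Jin proved that the polynomial of a bouquet is determined by its signed intersection graph. Their proof uses the theorem of Chmutov and Lando \cite{CL} that chord diagrams with the same intersection graph are mutant, and then follows the boundary components through a mutation case by case. They later obtained the result again by means of delta-matroids \cite{YJtwist,YJtwual}.

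The shortest derivation we know is that of Cheng \cite{Cheng} for orientable bouquets and of Deng, Jin and Yan \cite{DJY} for all bouquets. It writes $\varepsilon(B^{A})$ as a sum of two ranks, and it leaves the main work to a quoted result, the \emph{circuit-nullity formula}. That formula goes back to Brahana \cite{Br} and to Cohn and Lempel \cite{CoL}; see also Moran \cite{Mo}, and see \cite{Tr1} for its history. It has been proved by induction with local complementations and pivots \cite{Tr1}, by sliding chords into a normal form \cite{Me}, by the intersection form on homology (see \cite{Gh}), and by showing that certain \emph{core vectors} span the kernel of a matrix \cite{Ja,Bo,Tr2}.

The first purpose of this paper is to give a proof that needs none of these tools. We colour the boundary components with two colours and record where the colour changes along the boundary of the vertex. The possible records are the solutions of a system of parity conditions that can be read from the signed intersection graph. This one count proves the circuit-nullity formula for bouquets, and the only other ingredient is Euler's formula. The closest earlier argument known to us is the one by core vectors, and we compare the two in Remark \ref{rem-core}.

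Yan and Jin \cite{YJ} also determined the bouquets whose polynomial has only one term. The orientable case was found independently by Chmutov and Vignes-Tourneret \cite{CV}, and extensions to delta-matroids appear in \cite{YJtwist,YJmono,Yu}. Our second purpose is to prove this characterization by one short argument for both the orientable and the non-orientable case. All statements in this paper are known; our contribution lies in the proofs, which do not depend on any of the results cited above.

Section 2 contains the definitions. In Section 3 we prove the first main theorem. In Section 4 we compute the few polynomials that are needed in Section 5, where we prove the second main theorem. Section 6 contains some closing remarks.

\section{Partial duals and signed intersection graphs}

Let $B$ be a bouquet with edge set $E$, and let $C$ be the circle bounding its vertex disc. Each edge is a rectangle with two \emph{ends}, which lie on $C$, and two \emph{sides}. The arcs of $C$ between consecutive ends are the \emph{corners}. If $E=\emptyset$, then $C$ is the only corner.

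For $A\subseteq E$, put $A^{c}=E-A$, and let $B|_{A}$ be the bouquet that keeps only the edges in $A$. Its boundary is
$$\partial A=(\text{corners of }B)\cup(\text{sides of edges in }A)\cup(\text{ends of edges in }A^{c}).$$
We write $f(A)$ for the number of components of $\partial A$.

\begin{definition}\cite{Ch}
The \emph{partial dual} $B^{A}$ is formed by removing the interior of the vertex disc of $B$, keeping all the edge rectangles, and gluing a new vertex disc along each component of $\partial A$.
\end{definition}

By Euler's formula, a connected ribbon graph with $v$ vertices, $n$ edges and $f$ boundary components has Euler genus $2-v+n-f$.

An edge is \emph{twisted} if it forms a M\"obius band with the vertex disc, and \emph{untwisted} otherwise. Two edges are \emph{interlaced} if their ends alternate on $C$. The \emph{signed intersection graph} $SI(B)$ has vertex set $E$, with interlaced edges adjacent, untwisted edges positive and twisted edges negative.

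By a \emph{signed graph} we mean a simple graph with a sign at each vertex. The \emph{matrix} of a signed graph on $E$ is the symmetric matrix $M$ over $\F$ in which $M_{ee}=1$ exactly when $e$ is negative and, for $e\neq g$, $M_{eg}=1$ exactly when $e$ and $g$ are adjacent. We write $M[A]$ for the principal submatrix on $A$ and $r(A)$ for its rank, with $r(\emptyset)=0$. If $M$ is the matrix of $SI(B)$, then $M[A]$ is the matrix of $SI(B|_{A})$.

\section{First Main Theorem}

\begin{theorem}[Yan and Jin \cite{YJ}]\label{main-1}
Bouquets with isomorphic signed intersection graphs have equal partial-dual Euler genus polynomials.
\end{theorem}

We need two lemmas. The first is the circuit-nullity formula for bouquets.

\begin{lemma}\label{le-count}
Let $B$ be a bouquet and let $M$ be the matrix of $SI(B)$. Then $B$ has $1+\dim\ker M$ boundary components.
\end{lemma}

\begin{proof}
Colour the corners with elements of $\F$. Call a colouring \emph{good} if any two corners joined by a side of an edge have the same colour. A good colouring is just a choice of one colour for each boundary component, so there are $2^{f(E)}$ of them. We count them in a second way.

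Orient $C$. For an edge $e$, name the colours of the corners next to its ends so that $C$ reads
$$\cdots\ p\ \ e\ \ q\ \cdots\ s\ \ e\ \ t\ \cdots.$$
The sides of $e$ require $q=s$ and $p=t$ if $e$ is untwisted, and $q=t$ and $p=s$ if $e$ is twisted. In both cases the requirement is equivalent to
$$\text{(a)}\ \ p+q=s+t\qquad\text{and}\qquad\text{(b)}\ \ q+s=M_{ee}(s+t).$$

Condition (a) says that the colour jumps by the same amount $x_{e}$ at both ends of $e$. Every vector $x\in\F^{E}$ comes from exactly two colourings that satisfy (a) at all edges. Indeed, choose the colour of one corner and walk around $C$, adding $x_{g}$ at each end of each edge $g$. The walk returns to its initial colour because every $x_{g}$ is added twice.

In such a colouring, $q+s$ is the sum of the jumps at the ends passed between $q$ and $s$. An edge interlaced with $e$ has one end there, and any other edge has none or two. Hence (b) reads $\sum_{g\neq e}M_{eg}x_{g}=M_{ee}x_{e}$, that is, $(Mx)_{e}=0$. So the colouring is good if and only if $Mx=0$, and $2^{f(E)}=2\,|\ker M|$.
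\end{proof}

The second lemma is a form of \cite[Corollary 2.3]{GMT}.

\begin{lemma}\label{le-euler}
Let $B$ be a bouquet and $A\subseteq E$. Then
$$\varepsilon(B^{A})=2+|E|-f(A)-f(A^{c}).$$
\end{lemma}

\begin{proof}
By definition $B^{A}$ has $f(A)$ vertices and $|E|$ edges. It is connected, since it contains $C$, which meets all its vertices and edges. Its boundary consists of the corners of $B$ and of those ends and sides to which no new disc is glued, namely the ends of edges in $A$ and the sides of edges in $A^{c}$. This is $\partial(A^{c})$. Now apply Euler's formula.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{main-1}]
Lemma \ref{le-count}, applied to $B|_{A}$, gives $f(A)=1+|A|-r(A)$ for every $A\subseteq E$. By Lemma \ref{le-euler}, $\varepsilon(B^{A})=r(A)+r(A^{c})$. Therefore
\begin{equation}\label{eq-rank}
\pe_{B}(z)=\sum_{A\subseteq E}z^{r(A)+r(A^{c})},
\end{equation}
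and the right-hand side depends only on $SI(B)$.
\end{proof}

\begin{remark}\label{rem-core}
Formula \eqref{eq-rank} is that of \cite{Cheng,DJY}. The idea of encoding $f$ boundary components by their $N^{f}$ colourings is familiar from the $\mathfrak{gl}_{N}$ weight system \cite{BN}.

If one boundary component has colour $1$ and the others have colour $0$, then $x$ marks the edges with exactly one side on that component. This is Jaeger's core vector \cite{Ja}. Jaeger, Bouchet \cite{Bo} and Traldi \cite{Tr2} showed, in various degrees of generality, that the core vectors lie in $\ker M$, that they span it, and that they satisfy only one relation. The simplification above is to colour corners, so that \emph{every} vector $x$ can be turned into a colouring by walking around $C$. The three assertions then become a single two-to-one correspondence, and no separate spanning or dimension argument is needed. We have not seen the proof in this form, but the formula has been rediscovered many times and we cannot rule out an earlier appearance.
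\end{remark}

\section{Intersection polynomials}

As in \cite{Cheng,Li,DJY}, we take the right-hand side of \eqref{eq-rank} as the definition of $IP_{SG}(z)$ for an arbitrary signed graph $SG$ on $E$. When $SG=SI(B)$, this is the \emph{intersection polynomial} of \cite{YJ}. Another theorem of \cite{YJ} is now immediate.

\begin{corollary}
The constant term of $IP_{SG}(z)$ is non-zero precisely when $SG$ is bipartite and all its vertices are positive.
\end{corollary}

\begin{proof}
We have $r(A)+r(A^{c})=0$ if and only if $M[A]$ and $M[A^{c}]$ are zero, that is, $A$ and $A^{c}$ are independent sets of positive vertices.
\end{proof}

The following values were found in \cite{YJcounter}; the computation by ranks is as in \cite{Cheng}.

\begin{proposition}\label{pr-values}
The polynomial $IP_{SG}(z)$ is the product of the polynomials of the components of $SG$. A single negative vertex has polynomial $2z$. The positive complete graph of order $t\geq 1$ has polynomial $2^{t}z^{t-1}$ if $t$ is odd, and $2^{t-1}(z^{t}+z^{t-2})$ if $t$ is even.
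\end{proposition}

\begin{proof}
The rank of a block diagonal matrix is the sum of the ranks of its blocks, which gives the first claim. The second is clear. In a positive complete graph, $M[A]x=0$ says that $x_{e}=\sum_{g\in A}x_{g}$ for all $e\in A$. The only possible non-zero solution is the all-ones vector, which is a solution exactly when $|A|$ is odd. So $r(A)=2\lfloor |A|/2\rfloor$, and $r(A)+r(A^{c})$ equals $t$ minus the number of odd integers among $|A|$ and $t-|A|$.
\end{proof}

\section{Second Main Theorem}

\subsection{Ribbon-joins and the statement}

We describe a bouquet by the cyclic word of its ends, with a minus sign on one end of each twisted edge. Let $B_{\overline{1}}=(1,-1)$ and $B_{t}=(1,\dots,t,1,\dots,t)$, and put $\mathcal{B}=\{B_{\overline{1}},B_{1},B_{3},B_{5},\dots\}$. A bouquet $(PQ)$ in which the strings $P$ and $Q$ share no edge is a \emph{ribbon-join} of $(P)$ and $(Q)$.

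\begin{theorem}[Yan and Jin \cite{YJ}]\label{main-2}
For a bouquet $B$ with $n\geq 1$ edges, $\pe_{B}(z)$ has only one term if and only if $B$ is an iterated ribbon-join of members of $\mathcal{B}$. If there are $k$ factors, of which $k_{2}$ are $B_{\overline{1}}$, then $\pe_{B}(z)=2^{n}z^{n-k+k_{2}}$.
\end{theorem}

We first prove the corresponding statement for all signed graphs. In the language of delta-matroids it is the main theorem of \cite{YJmono}.

\subsection{Signed graphs}

Let $K(A)$ be the kernel of $M[A]$, regarded as a subspace of $\F^{E}$ by setting the coordinates outside $A$ to zero. We use a standard fact about symmetric matrices.

\begin{lemma}\label{le-sym}
Let $g\in A$. Then $r(A-g)=r(A)$ if and only if some $x\in K(A)$ has $x_{g}=1$.
\end{lemma}

\begin{proof}
Such an $x$ exists exactly when column $g$ of $M[A]$ is a sum of other columns. If it is not, deleting that column already lowers the rank. If it is, then by symmetry row $g$ is a sum of other rows, and we can delete the column and then the row without changing the rank.
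\end{proof}

\begin{theorem}\label{th-graph}
For a signed graph $SG$, the polynomial $IP_{SG}(z)$ has only one term if and only if every component of $SG$ is a single negative vertex or a positive complete graph of odd order.
\end{theorem}

\begin{proof}
Sufficiency follows from Proposition \ref{pr-values}. For necessity, suppose that $r(A)+r(A^{c})=r(E)$ for all $A$. For $g\notin A$ we then have $r(A\cup g)-r(A)=r(A^{c})-r(A^{c}-g)$, so by Lemma \ref{le-sym},
\begin{equation}\label{eq-step}
r(A\cup g)=r(A)\iff\text{some }x\in K(A^{c})\text{ has }x_{g}=1.
\end{equation}

Let $\lambda_{g}$ be the linear form $x\mapsto x_{g}$ on $K(E)$. Taking $A=\emptyset$ in \eqref{eq-step} shows that $\lambda_{g}\neq 0$ if and only if $M_{gg}=0$. Hence, for every vertex $e$,
$$\dim\ker\lambda_{e}=|E|-r(E)-1+r(\{e\})=|E|-1-r(E-e)=\dim K(E-e).$$
Since $\ker\lambda_{e}\subseteq K(E-e)$, the two spaces are equal. The only forms vanishing on $\ker\lambda_{e}$ are $0$ and $\lambda_{e}$. So taking $A=\{e\}$ in \eqref{eq-step} gives, for $g\neq e$,
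\begin{equation}\label{eq-pair}
r(\{e,g\})=r(\{e\})\iff\lambda_{g}\notin\{0,\lambda_{e}\}.
\end{equation}

If $e$ is negative, then $\lambda_{e}=0$ and $\det M[\{e,g\}]=M_{gg}+M_{eg}$. Thus \eqref{eq-pair} says that $M_{gg}+M_{eg}=0$ if and only if $M_{gg}=0$, which forces $M_{eg}=0$. So negative vertices are isolated.

If $e$ and $g$ are positive, then \eqref{eq-pair} says that they are adjacent if and only if $\lambda_{e}=\lambda_{g}$. So the remaining components are positive complete graphs. By Proposition \ref{pr-values}, their orders are odd.
\end{proof}

\begin{remark}
The idea of testing sets of one and two edges comes from \cite{YJ,CV}. There it is shown, for an orientable bouquet with a one-term polynomial, that two edges are interlaced exactly when they border the same two boundary components. The equation $\lambda_{e}=\lambda_{g}$ is the linear form of this condition. In this form, the same equivalence \eqref{eq-pair} also deals with twisted edges.
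\end{remark}

\subsection{Bouquets}

\begin{proof}[\bf Proof of Theorem \ref{main-2}]
The signed intersection graph of a ribbon-join is the disjoint union of those of its factors. The graph $SI(B_{\overline{1}})$ is a negative vertex, and $SI(B_{t})$ is the positive complete graph of order $t$. So \eqref{eq-rank} and Proposition \ref{pr-values} give sufficiency and the exponent.

For necessity, we recall why a bouquet splits along the components of its intersection graph. Let $D$ be the vertex set of a component of $SI(B)$, and let $g\notin D$. The ends of $g$ cut $C$ into two arcs. Each edge of $D$ has both ends on one of these arcs, and interlaced edges of $D$ use the same arc. As $D$ is connected, all its ends lie on one arc. Hence both ends of $g$ lie in the same gap between consecutive ends of $D$. If $D\neq E$, a non-empty gap is therefore a string $P$ for which $B=(PQ)$ is a ribbon-join of two smaller bouquets. Repeating this, we see that $B$ is an iterated ribbon-join of the bouquets $B|_{D}$.

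Now suppose that $\pe_{B}(z)$ has one term. By Theorem \ref{th-graph}, each $B|_{D}$ is $B_{\overline{1}}$ or has an odd number $t$ of pairwise interlaced untwisted edges. In the latter case each of its edges has $t-1$ ends of $B|_{D}$ between its own two ends, so $B|_{D}=B_{t}$.
\end{proof}

\section{Concluding remarks}

In the proof of Lemma \ref{le-count}, the order of the ends enters only through the parity of the number of ends of one edge between the ends of another. This is exactly the information kept by the intersection graph. It explains why Theorem \ref{main-1} does not require the theorem of Chmutov and Lando, which describes all chord diagrams with a given intersection graph.

Deng, Jin and Yan \cite{DJY} derive rank expressions for all five partial-twuality polynomials of a bouquet from the circuit-nullity formula. Lemma \ref{le-count} is the form of the formula that they quote, so the same count supplies that step for the other four polynomials as well.

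\end{document}
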